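\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\begin{center}
{\Large\bf The rate of global attraction for the forced Burgers equation
with small viscosity -- an exact Arrhenius law}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the exponential order, as the viscosity $\nu$ tends to zero, of the time
in which solutions of the Burgers equation on the circle reach the globally attracting
solution. The result holds for a generic time-periodic forcing of any size and for every
mean velocity. If the mean lies at depth $d$ inside the interval on which the rotation
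number equals $p/q$, $q\ge2$, then this time is $\exp\bigl((d+o(1))/(2q\nu)\bigr)$. For all
other means it is subexponential. We also prove an upper bound, with the optimal constant
in the exponent, for every bounded nonautonomous forcing.
\end{abstract}

\section{Introduction}

We determine how fast solutions of
\begin{equation}\label{eq:B}
 u_t+uu_x-\nu u_{xx}=f(t,x),\qquad x\in\T=\R/\Z,\qquad \int_\T u\,dx=\alpha,
\end{equation}
approach the globally attracting solution when $\nu\in(0,1]$ is small. The forcing is
always continuous and bounded, and has zero mean in $x$.

Let us first recall what is known for a fixed viscosity. For a time-periodic forcing a
globally attracting solution was obtained by Sinai \cite{Si} and by Jauslin, Kreiss and
Moser \cite{JKM}. The convergence in \cite{Si} is exponential, and Problem 3(i) in
\cite{JKM} asks for its rate. Cyranka and Zgliczy\'nski \cite{CZ} gave computer assisted
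proofs, with numerical bounds for the rate, for particular viscosities and nonautonomous
forcings. They also raised the question of an arbitrary bounded forcing. In that
generality attraction was proved in \cite{KaZ} and exponential attraction in \cite{DS}.
These results do not identify the rate for small $\nu$.

To state our theorems we put
\[
 D_\nu(t,\alpha)=\sup\|u(t)-\tilde u(t)\|_{L^1},\qquad
 \gamma_\nu(\alpha)=\liminf_{t\to\infty}\frac{-\log D_\nu(t,\alpha)}{t}.
\]
The supremum is over all pairs of solutions of \eqref{eq:B} with smooth data at $t=0$.
We call $\tau_\nu(\alpha)=1+1/\gamma_\nu(\alpha)$ the \emph{relaxation time}. Let
\[
 V(t,x)=-\int_0^xf(t,y)\,dy,\qquad
 A(\xi)=\int\Bigl(\tfrac12\dot\xi^2-V(t,\xi)\Bigr)dt,
\]
and let $h_{t_0,t_1}(y,x)$ be the least action $A$ of a curve $\xi\colon[t_0,t_1]\to\R$
joining $y$ to $x$.

Assume now that $f$ is $1$-periodic in time. Other periods in $t$ and $x$ reduce to ours
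by scaling. Mather's function $\beta(\rho)=\lim_{t\to\infty}h_{0,t}(0,\rho t)/t$ is convex,
and its Legendre transform $H$ is the effective Hamiltonian. For a reduced fraction $p/q$
let $I_{p/q}=\partial\beta(p/q)$. This is the interval of means for which the inviscid
equation has rotation number $p/q$.

We say that $\alpha$ is \emph{locked at $p/q$} if it lies in the interior of $I_{p/q}$.
In that case $d(\alpha)$ denotes its distance to the endpoints, and
\[
 \Delta(\alpha)=d(\alpha)/q .
\]
If $\alpha$ is not locked, we put $\Delta(\alpha)=0$. Our main result is the following.

\begin{theorem}\label{thm:main1}
Let $1\le\ell<\infty$. There is a residual subset of the space of forcings
$f\in C^\ell(\T^2)$ with zero mean in $x$, such that for $f$ in this subset and for every
$\alpha\in\R$
\[
 \lim_{\nu\to0}2\nu\log\tau_\nu(\alpha)=
 \begin{cases}
  d(\alpha)/q&\text{if $\alpha$ is locked at $p/q$ with $q\ge2$,}\\
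  0&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

This follows from bounds which hold for every periodic forcing. A \emph{$(q,p)$-loop} is a
curve $\xi\colon\R\to\R$ with $\xi(t+q)=\xi(t)+p$. It is \emph{minimal} if its action over
a period is the least possible. Let $m(p/q)\in\{1,2,\dots,\infty\}$ be the number of minimal
$(q,p)$-loops, counted up to integer translations of the $(t,x)$-plane.

\begin{theorem}\label{thm:main2}
Let $f\in C^1(\T^2)$.
\begin{description}
\item[(i)] For every $\alpha$, $\nu\in(0,1]$ and $t\ge1$
\[
 D_\nu(t,\alpha)\le e^{C/\nu}e^{-\eta t},\qquad
 \eta=\exp\Bigl(-\frac{\Delta(\alpha)+C\nu^{1/14}}{2\nu}\Bigr),
\]
where $C$ depends only on $f$ and on a bound for $|\alpha|$.
\item[(ii)] There is $\kappa=\kappa(f)>0$ with the following property. Let $\alpha$ be
locked at $p/q$, $q\ge2$, and put
$b=\max\{\kappa d(\alpha)^2,\ \Delta(\alpha)/m(p/q)\}$. Then
\[
 \liminf_{\nu\to0}2\nu\log\tau_\nu(\alpha)\ge b,
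\]
and for $0<a<b$
\[
 \liminf_{\nu\to0}D_\nu\bigl(e^{a/2\nu},\alpha\bigr)\ge2(b-a).
\]
\item[(iii)] If $\alpha$ is locked at an integer $p$ and $m(p)=1$, then
$\nu\log\tau_\nu(\alpha)\to0$.
\end{description}
\end{theorem}

The residual set in Theorem~\ref{thm:main1} consists of the forcings with $m(p/q)=1$ for
all $p/q$. No hyperbolicity is assumed. For these forcings and $q\ge2$, parts (i) and (ii)
locate the nonlinear relaxation as well. At the time $e^{a/2\nu}$ all solutions are
asymptotically equal if $a>\Delta(\alpha)$, while some are still at a distance of order one
if $a<\Delta(\alpha)$. For an irrational rotation number, part (i) gives
$\tau_\nu\le\exp(C\nu^{-13/14})$, with no Diophantine or smallness condition.

Our last theorem needs no periodicity or recurrence in time. Put
\begin{gather*}
 H_n(\alpha)=\frac1n\sup_{x,y}\bigl(\alpha(x-y)-h_{0,n}(y,x)\bigr),\\
 d(\alpha)=\inf\Bigl\{r>0:\ \liminf_{n\to\infty}
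 \bigl(H_n(\alpha+r)+H_n(\alpha-r)-2H_n(\alpha)\bigr)>0\Bigr\}.
\end{gather*}
Since $\inf V\le H_n(\alpha)-\alpha^2/2\le\sup V$, the number $d(\alpha)$ is finite. For a
periodic forcing $H_n\to H$, so at a locked mean the two definitions of $d(\alpha)$ agree.

\begin{theorem}\label{thm:main3}
For every bounded continuous forcing and every $\alpha$
\[
 \limsup_{\nu\to0}2\nu\log\tau_\nu(\alpha)\le\tfrac12d(\alpha),
\]
and the factor $\frac12$ cannot be improved. Moreover, for every bounded interval $J$,
every $\nu\in(0,1]$ and every integer $n\ge1$
\[
 \frac1{|J|}\int_J\log D_\nu(n+1,\alpha)\,d\alpha\le C-8\nu n\Bigl(1-\frac C{|J|}\Bigr),
\]
where $C$ depends only on $\sup|f|$.
\end{theorem}

Without forcing the rate is $4\pi^2\nu$. Thus, on average over a long interval of means,
no forcing slows the convergence down by more than an absolute factor.

Let us compare these results with the literature. The closest work is that of Khanin, Zhang
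and Zhang \cite{KZZ}. For periodic kicks with one nondegenerate minimum and for mean zero,
they obtained a rate independent of $\nu$, in any dimension. In our terms this is a case
with $q=1$, and in their setting the conclusion is much stronger than our part (iii).
Part (ii) shows that no such uniformity, and not even a polynomial bound, holds at any
mean locked with $q\ge2$. These means are not exceptional. By \cite{M}, for a smooth forcing
with all $m(p/q)$ finite, every $I_{p/q}$ has an interior and the locked means are dense.

The mechanism is already visible for $\nu=0$. There solutions converge to $q$-periodic
ones \cite{Be} (see also \cite{E}), and these need not have the period of the forcing.
Theorem~\ref{thm:main1} tells how long the viscosity takes to remove this ambiguity.
Exponentially slow convergence is classical for a viscous shock in a bounded interval
\cite{KK}, for tunnelling \cite{Sim}, and for small random perturbations of a given flow
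\cite{FW}. In our problem the linear operator is not self-adjoint, the drift is itself an
unknown solution with shocks, and the inviscid dynamics is a general twist map.

The upper bounds for $\tau_\nu$ rest on total positivity, which lets us compare the periodic
problem with an antiperiodic one. Here we use the path exchange of Karlin and McGregor
\cite{KM} and a theorem of Edrei \cite{Ed}. The approach was suggested by the Lee--Yang
theorem and by the structure of the spectral curves of dimer models \cite{KOS}. The winding
number which appears in it was studied for random media in \cite{Br,GK}. The link between
the one-sided derivatives of $\beta$ and the action of defects in a periodic orbit comes
from Aubry--Mather theory \cite{M}.

\subsection{Notation}

We write $M=\sup|f|$ and $s=\alpha/2\nu$. The letters $C$ and $\kappa$ denote large and
small positive constants, which never depend on $\nu$. In Sections~\ref{sec:burgers},
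\ref{sec:tp} and \ref{sec:proof3} they depend at most on $M$. A kernel $G(y,x)$ has the
initial point as its first argument. A \emph{translate} of a curve is its image under a
translation of the $(t,x)$-plane by a vector from $\Z^2$.

\section{Forced Burgers equation on the circle}\label{sec:burgers}

Let $K_{t_0,t_1}(y,x)$ be the fundamental solution on $\R$ of
\[
 \varphi_t=\nu\varphi_{xx}+\frac{V}{2\nu}\varphi .
\]
Define a positive kernel on $\T$ by
\[
 G_{t_0,t_1}(y,x)=\sum_{j\in\Z}K_{t_0,t_1}(y,x+j)\,e^{s(x+j-y)} .
\]
By the Cole--Hopf transformation, the solutions of \eqref{eq:B} are
\begin{equation}\label{eq:CH}
 u=\alpha-2\nu\,\partial_x\log g,\qquad g(t,x)=\int_\T g_0(y)\,G_{0,t}(y,x)\,dy,
\end{equation}
where $g_0$ is an arbitrary smooth positive function on $\T$.

\subsection{Bounds for the kernels}

\begin{lemma}\label{lem:K}
Let $t=t_1-t_0\ge1$, $K=K_{t_0,t_1}(y,x)$ and $h=h_{t_0,t_1}(y,x)$. Then
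\begin{gather*}
 |2\nu\log K+h|\le Ct^{3/2}\sqrt\nu,\\
 \Bigl|2\nu\,\partial_x\log K+\frac{x-y}t\Bigr|\le Mt,\qquad
 \Bigl|2\nu\,\partial_y\log K-\frac{x-y}t\Bigr|\le Mt .
\end{gather*}
\end{lemma}
\begin{proof}
We may take $t_0=0$. Let $\xi_0$ be the uniform motion from $y$ to $x$, let $B$ be a
Brownian motion, and let $(\Pi w)(\sigma)=w(\sigma)-\sigma w(t)/t$. The Feynman--Kac
formula reads
\begin{equation}\label{eq:FK}
 K=\frac{e^{-(x-y)^2/4\nu t}}{\sqrt{4\pi\nu t}}\,\mathbb E\,e^{\Phi(\Pi B)},\qquad
 \Phi(w)=\frac1{2\nu}\int_0^tV\bigl(\sigma,\xi_0+\sqrt{2\nu}\,w\bigr)d\sigma .
\end{equation}
Differentiation gives the last two estimates.

The Bou\'e--Dupuis formula \cite{BD} states that for a bounded measurable functional $F$
\[
 \log\mathbb E\,e^{F(B)}=\sup_w\mathbb E\Bigl[F(B+w)-\frac12\int_0^t\dot w^2\Bigr],
\]
where $w$ runs over the adapted processes with $w(0)=0$ and square integrable derivative.
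We apply it to $F=\Phi\circ\Pi$. We have
\[
 |\Phi(\Pi B+\Pi w)-\Phi(\Pi w)|\le M(2\nu)^{-1/2}\int_0^t|\Pi B|,
\]
and $\Pi$ does not increase $\int\dot w^2$. Hence
\[
 \log\mathbb E\,e^{\Phi(\Pi B)}=\sup_{w(0)=w(t)=0}\Bigl[\Phi(w)-\frac12\int_0^t\dot w^2\Bigr]
 +O\bigl(t^{3/2}\nu^{-1/2}\bigr),
\]
with deterministic $w$. Multiplying by $2\nu$ and putting $\xi=\xi_0+\sqrt{2\nu}\,w$ we get
the first estimate.
\end{proof}

Put $h^\alpha_n(y,x)=\min_{j\in\Z}\bigl(h_{0,n}(y,x+j)-\alpha(x+j-y)\bigr)$.

\begin{lemma}\label{lem:G}
If $t_1-t_0\ge1$, then $2\nu\log G_{t_0,t_1}$ is $C$-Lipschitz in each variable. For
integers $n\ge1$
\[
 |2\nu\log G_{0,n}+h_n^\alpha|\le Cn\sqrt\nu,\qquad
 |2\nu\log G_{0,n}-nH_n(\alpha)|\le C(1+n\sqrt\nu).
\]
\end{lemma}
\begin{proof}
Consider first a time interval of length one. By \eqref{eq:FK}, up to a common factor, the
$j$-th term of $G$ equals
\[
 \exp\Bigl(-\frac{\frac12(x+j-y-\alpha)^2+\theta_j}{2\nu}\Bigr),\qquad|\theta_j|\le M.
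\]
So the sum is at most $C$ times its largest term, and the average of $|x+j-y-\alpha|$ with
these weights is at most $C$. Lemma~\ref{lem:K} now gives the Lipschitz bound and the first
estimate for one step. The Lipschitz bound is inherited by compositions.

For $n$ steps we integrate over the intermediate points in $\T$. For the upper bound we
replace the integrand by its maximum. For the lower bound we restrict each variable to the
$\nu$-neighbourhood of its optimal value. The last estimate follows from the first one, the
Lipschitz bound and the identity $\min h^\alpha_n=-nH_n(\alpha)$.
\end{proof}

\subsection{Distance between solutions}

\begin{definition}
The \emph{projective diameter} of $G=G_{0,t}$, in the sense of Birkhoff, is
\[
 \Theta(t)=\sup_{y,y',x,x'}\log\frac{G(y,x)G(y',x')}{G(y,x')G(y',x)} .
\]
\end{definition}

Equivalently, $\Theta(t)$ is the supremum of $\osc\log(g(t)/\tilde g(t))$ over all pairs of
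functions from \eqref{eq:CH}. One inequality follows by integration, the other by taking
data close to point masses. In particular $\Theta$ is nonincreasing.

\begin{lemma}\label{lem:D}
$D_\nu(t,\alpha)\ge4\nu\Theta(t)$ and $D_\nu(t+1,\alpha)\le C\min\{1,\Theta(t)\}$.
\end{lemma}
\begin{proof}
The norm $\|u-\tilde u\|_{L^1}$ is the total variation of $2\nu\log(g/\tilde g)$ on $\T$,
which is at least twice its oscillation. This gives the first bound.

Next, $u(t+1,x)-\alpha$ is the average of $-2\nu\partial_x\log G_{t,t+1}(y,x)$ with respect
to the probability measure proportional to $g(t,y)G_{t,t+1}(y,x)\,dy$. The averaged function
is bounded by $C$. For two solutions the ratio of the densities of these measures lies in
$[e^{-\Theta(t)},e^{\Theta(t)}]$. This gives the second bound, even in the supremum norm.
\end{proof}

\section{Total positivity theorems}\label{sec:tp}

In this section $t>0$ is fixed and $K=K_{0,t}$. For $x,y\in[0,1)$ and complex $z\neq0$ let
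\[
 Z(y,x;z)=\sum_{j\in\Z}K(y,x+j)z^j .
\]
The kernels $G_{0,t}$ and $Z(\cdot,\cdot;e^s)$ have the same cross ratios. We denote their
logarithms by
\[
 \chi(s)=\log\frac{Z(y,x;e^s)Z(y',x';e^s)}{Z(y,x';e^s)Z(y',x;e^s)} .
\]

\subsection{Comparison with the antiperiodic problem}

\begin{theorem}\label{thm:anti}
Let $R=\sup_{x,y}|Z(y,x;-e^s)|/Z(y,x;e^s)$. Then $\tanh(\Theta(t)/2)\le R^2$.
\end{theorem}
\begin{proof}
Let $y<y'$ and $x<x'$ belong to $[0,1)$, and put
\[
 W(z)=Z(y,x;z)Z(y',x';z)-Z(y,x';z)Z(y',x;z).
\]
By the Feynman--Kac formula, $W$ is an integral over pairs of Brownian paths $\xi,\xi'$
starting from $y,y'$. They end either at $(x+j,x'+j')$, with the sign $+$, or at
$(x'+j,x+j')$, with the sign $-$. In both cases they carry the factor $z^{j+j'}$.

Suppose that $\xi'-\xi$ reaches a value $l\in\{0,1\}$. After the first such time replace
$(\xi,\xi')$ by $(\xi'-l,\xi+l)$. This involution preserves the law of the pair by the
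strong Markov property, and it preserves the weight because $V$ is periodic in $x$. It keeps
$j+j'$ and reverses the sign. Hence only the pairs with $0<\xi'-\xi<1$ at all times
contribute. For them $j'=j$ if the sign is $+$, and $j'=j+1$ if the sign is $-$.

It follows that $W(z)=\sum_n(-1)^nw_nz^n$ with $w_n\ge0$. Therefore
\[
 |W(e^s)|\le W(-e^s)\le
 R^2\bigl(Z(y,x;e^s)Z(y',x';e^s)+Z(y,x';e^s)Z(y',x;e^s)\bigr).
\]
This says that $\tanh(|\chi(s)|/2)\le R^2$.
\end{proof}

\subsection{Zeros of the generating function}

We use two classical theorems. By \cite{KM}, $\det[K(y_i,x_j)]\ge0$ for all increasing finite
sequences $(y_i)$, $(x_j)$. Indeed, up to a constant factor $K$ is the transition density of
a killed Brownian motion.

Edrei's theorem \cite{Ed} concerns a sequence $(a_j)_{j\in\Z}$ which is not a geometric
progression and for which all minors of the matrix $(a_{j-i})$ are nonnegative. It states
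that, in some annulus,
\[
 \sum_ja_jz^j=cz^ke^{c_1z+c_2/z}\prod_{i\ge1}
 \frac{(1+\mu_iz)(1+\mu_i'/z)}{(1-\lambda_iz)(1-\lambda_i'/z)},
\]
where $k\in\Z$ and all the other parameters are nonnegative and summable.

Put $v(s)=\partial_s^2\log Z(0,0;e^s)$. This is the variance of the winding number $j$.

\begin{theorem}\label{thm:var}
There are absolute constants $C,\kappa>0$ such that for all $s_0\in\R$
\[
 \min\{1,\Theta(t)\}\le Ce^{-4v(s)},\qquad
 \min\{1,\Theta(t)\}\le C\exp\bigl(-\kappa\,v(s_0)\,e^{-|s-s_0|/2}\bigr).
\]
\end{theorem}
\begin{proof}
\emph{Step 1.} The sequence $a_j=K(y,x+j)$ satisfies $a_{j-i}=K(y+i,x+j)$, so Edrei's theorem
applies to it. It has Gaussian decay. Hence $Z$ has no poles in $\mathbb C\setminus\{0\}$
and $\log Z(y,x;e^s)=O(1+s^2)$, which excludes the exponential factor. Thus the zeros of $Z$
have the form $-e^{\sigma_i}$ with real $\sigma_i$, and
\begin{gather*}
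 v_{y,x}(s):=\partial_s^2\log Z(y,x;e^s)=\frac14\sum_i\cosh^{-2}\frac{s-\sigma_i}2,\\
 \Bigl(\frac{Z(y,x;-e^s)}{Z(y,x;e^s)}\Bigr)^2=\prod_i\tanh^2\frac{s-\sigma_i}2
 \le e^{-4v_{y,x}(s)}.
\end{gather*}
The first formula also shows that $|v'|\le v$.

\emph{Step 2.} For $c\ge0$ Edrei's theorem applies also to the sequence
$K(y,x+j)+cK(y',x+j)$, since minors are multilinear in the rows and $|y-y'|<1$. So in the
strip $\Sigma=\{|\IM s|<\pi\}$ the quotient $Z(y,x;e^s)/Z(y',x;e^s)$ omits $(-\infty,0]$.
Its logarithm is holomorphic in $\Sigma$, with imaginary part in $(-\pi,\pi)$. Therefore the
second derivative of this logarithm is bounded on $\R$ by an absolute constant. The same
holds when we vary $x$. Hence $v_{y,x}\ge v-C$, and Theorem~\ref{thm:anti} gives
\begin{equation}\label{eq:chi}
 \tanh(|\chi(s)|/2)\le Ce^{-4v(s)},\qquad s\in\R .
\end{equation}
This proves the first estimate.

\emph{Step 3.} By Step 2, $\chi$ is holomorphic in $\Sigma$ and $|\IM\chi|<2\pi$. Unless
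$\chi\equiv0$, the function $U=-\log|\tanh(\chi/8)|$ is therefore positive and superharmonic
in $\Sigma$. By \eqref{eq:chi} and $|v'|\le v$ we have $U\ge U_0:=(v(s_0)-C)_+$ on the
segment $[s_0-1,s_0+1]$.

Comparison with the harmonic measure of this segment in the disc $|s-s_0|<3$ gives
$U\ge\kappa U_0$ for $|s-s_0|\le2$. Outside the latter disc we compare $U$ with a multiple
of $\log|\coth((s-s_0)/4)|$, the Green function of $\Sigma$. On the real axis this function
is at least $2e^{-|s-s_0|/2}$. Thus $U(s)\ge\kappa U_0e^{-|s-s_0|/2}$ for real $s$. Taking the
supremum over $y,y',x,x'$ we obtain the second estimate.
\end{proof}

\section{Tools for periodic forcing}\label{sec:tools}

In this section $f\in C^1(\T^2)$.

\subsection{Minimal loops and the cost of a curve}

We recall the following facts of Aubry--Mather theory, see \cite{Ba,M,Mo}. For coprime $q$
and $p$:
\begin{description}
\item[(L1)] Minimal $(q,p)$-loops exist, and their action over a period is $q\beta(p/q)$.
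\item[(L2)] Two minimal $(q,p)$-loops either coincide or have disjoint graphs.
\end{description}
By (L2), for a minimal loop and $n\in\Z$ the function $\xi(t+n)-\xi(t)$ is either constant
or never an integer. Its mean is $np/q$, so
\begin{equation}\label{eq:order}
 |\xi(n)-\xi(0)-np/q|<1 .
\end{equation}
We put
\[
 a_\alpha(q,p)=q\beta(p/q)-\alpha p+qH(\alpha)\ge0 .
\]
This number vanishes exactly when $\alpha\in I_{p/q}$.

By Jentzsch's theorem, the positive continuous kernel $G_{0,1}$ has an algebraically simple
leading eigenvalue $\lambda>0$ and a positive eigenfunction:
\[
 \int_\T G_{0,1}(y,x)e^{S_\nu(x)/2\nu}dx=\lambda e^{S_\nu(y)/2\nu},\qquad S_\nu(0)=0 .
\]
By Lemma~\ref{lem:G}, $S_\nu$ is $C$-Lipschitz and $|2\nu\log\lambda-H(\alpha)|\le C\sqrt\nu$.
Define a Markov kernel on $\R$, and its projection to $\T$, by
\[
 \tilde P(y,x)=\lambda^{-1}K_{0,1}(y,x)\,e^{s(x-y)+(S_\nu(x)-S_\nu(y))/2\nu},\qquad
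 P(y,x)=\sum_j\tilde P(y,x+j).
\]

\begin{definition}
The \emph{cost} of a curve $\xi\colon[0,n]\to\R$ with respect to a periodic function $S$ is
\[
 A(\xi)-\alpha\bigl(\xi(n)-\xi(0)\bigr)+nH(\alpha)+S(\xi(0))-S(\xi(n)).
\]
We call $S$ \emph{calibrating for $\alpha$} if it is a uniform limit of $S_\nu$ along a
sequence $\nu\to0$.
\end{definition}

Calibrating functions exist by the Arzel\`a--Ascoli theorem. Given one, let $\tilde c(y,x)$
be the least cost of a curve from $y$ to $x$ in time one, and let
$c(y,x)=\min_j\tilde c(y,x+j)$. Along the chosen sequence Lemma~\ref{lem:G} gives
\begin{equation}\label{eq:LD}
 2\nu\log P=-c+o(1)\quad\text{uniformly on }\T^2 .
\end{equation}
Since $P$ is Markov, it follows that
\begin{equation}\label{eq:c}
 \min_x\tilde c(y,x)=0\quad\text{for every }y .
\end{equation}

A \emph{chain} is a sequence $(x_i)$ of real numbers, and its cost is
$\sum\tilde c(x_i,x_{i+1})$. By (L1), a chain with $x_q=x_0+p$ costs at least
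$a_\alpha(q,p)$. Equality holds exactly for the values of minimal loops at integer times.

\begin{lemma}\label{lem:tent}
If $\tilde c(x_{-1},x_0)=\tilde c(x_0,x_1)=0$, then
$0\le\tilde c(x_{-1},x)\le C(x-x_0)^2$ for all $x$, where $C$ depends only on $\sup|f_x|$.
\end{lemma}
\begin{proof}
Let $\xi\colon[-1,1]\to\R$ join the three points with zero cost. Put
\[
 F(\sigma)=A\bigl(\xi+\sigma(1-|t|)\bigr)-A(\xi).
\]
Then $F(\sigma)\ge\tilde c(x_{-1},x_0+\sigma)+\tilde c(x_0+\sigma,x_1)\ge0$ and $F(0)=0$.
So $F'(0)=0$. Since $F''\le C$, we get $F(\sigma)\le C\sigma^2$.
\end{proof}

The next lemma produces a short and cheap loop with exactly one defect relative to $p/q$.

\begin{lemma}\label{lem:kink}
Let $\alpha_+=\max I_{p/q}$ and let $k\ge1$ be an integer. There are integers $q_2,p_2$ with
\[
 qp_2-pq_2=1,\qquad 1\le q_2\le4kq,\qquad a_{\alpha_+}(q_2,p_2)\le C/k,
\]
where $C$ depends only on $\sup|f_x|$.
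\end{lemma}
\begin{proof}
Choose $q',p'$ with $qp'-pq'=1$ and $1\le q'\le q$. For a large integer $n$ let $\xi$ be a
minimal $(q'+nq,p'+np)$-loop, and let $\alpha_n$ be a subgradient of $\beta$ at
$(p'+np)/(q'+nq)$. These fractions decrease to $p/q$, so $\alpha_n\to\alpha_+$. We measure
costs with a calibrating function for $\alpha_n$. Then all steps of $\xi$ have zero cost.

By \eqref{eq:order} the points $y_j=\xi(jq)-jp$, $0\le j\le n$, lie in $(y_0-1,y_0+2)$.
Divide this interval into $3k$ boxes of length $1/k$. Put $j_0=0$. Given $j_i$, let $j_i'$ be
the largest index such that $y_{j_i'}$ lies in the same box as $y_{j_i}$. If $j_i'=n$ we stop,
and otherwise we put $j_{i+1}=j_i'+1$. No box is used twice, so we stop at some $i=l<3k$.

Consider the chains formed by $\xi$ on $[j_i'q,(j_i'+1)q]$, $0\le i<l$, and on $[nq,nq+q']$.
Translate them by multiples of $(q,p)$ so that they follow one another in time, and repeat
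the result with the period $(q'+lq,p'+lp)$. Each piece ends within $1/k$ of the first point
of the next one. We move its last point there. By Lemma~\ref{lem:tent},
\[
 a_{\alpha_n}(q'+lq,p'+lp)\le C(l+1)k^{-2}\le C/k .
\]
Some $l$ occurs for infinitely many $n$, and we pass to the limit.
\end{proof}

\subsection{Attraction through a pair of loops}

\begin{lemma}\label{lem:top}
Let $\xi_i$ be a $(q_i,p_i)$-loop, $i=1,2$, where $|q_1p_2-q_2p_1|=1$. Let $N=q_1+q_2$. Then
every continuous curve $\xi\colon[0,N]\to\R$ meets a translate of $\xi_1$ or of $\xi_2$.
\end{lemma}
\begin{proof}
We may assume that $q_1p_2-q_2p_1=1$. Let $T_i$ be the translation by $(q_i,p_i)$. It fixes
every translate of $\xi_i$. As $j\to\pm\infty$, the values $(T_2^j\xi_1)(0)$ and
$(T_1^{-j}\xi_2)(0)$ tend to $\pm\infty$. If the assertion fails, there are therefore
translates $\zeta_i$ of $\xi_i$ such that
\[
 \zeta_1<\xi<T_2\zeta_1,\qquad T_1\zeta_2<\xi<\zeta_2\qquad\text{on }[0,N].
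\]
In particular $\zeta_1(0)<\zeta_2(0)$. Applying $T_1T_2$ we get
$(T_2\zeta_1)(N)<(T_1\zeta_2)(N)$. This contradicts the displayed inequalities at $t=N$.
\end{proof}

\begin{theorem}\label{thm:loops}
Let $|q_1p_2-q_2p_1|=1$, $N=q_1+q_2$ and $a=a_\alpha(q_1,p_1)+a_\alpha(q_2,p_2)$. Assume that
$a+N^2\sqrt\nu\le C_0$. Then for $t\ge1$
\[
 D_\nu(t,\alpha)\le e^{C/\nu}e^{-\eta t},\qquad
 \eta=\exp\Bigl(-\frac{a+CN^2\sqrt\nu}{2\nu}\Bigr),
\]
where $C$ depends only on $f$, $C_0$ and a bound for $|\alpha|$.
\end{theorem}
\begin{proof}
Let $Q$ be the operator $g\mapsto\int_\R\tilde P(\cdot,x)g(x)\,dx$ on the space of continuous
complex functions with $g(x+1)=-g(x)$, equipped with the supremum norm. It is compact and
$\|Q\|\le1$. We claim that
\begin{equation}\label{eq:res}
 \|wg-Qg\|\ge\eta\|g\|\qquad\text{for }|w|=1 .
\end{equation}
Normalize $g$ so that $g(y_0)=\|g\|=1$ for some $y_0$, and let $\varepsilon=\|wg-Qg\|$. Then
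$\|w^ng-Q^ng\|\le n\varepsilon$, so
\begin{equation}\label{eq:phase}
 \int_\R\tilde P^n(y_0,x)\bigl(1-\RE\,w^{-n}g(x)\bigr)dx\le n\varepsilon .
\end{equation}
The integrand is nonnegative.

\emph{Step 1: three cheap curves.} We measure costs with $S_\nu$. The probability density
$P^N(y_0,\cdot)$ on $\T$ is at least $1$ somewhere. By Lemma~\ref{lem:G} there is a curve
$\xi\colon[0,N]\to\R$ from $y_0$ to some point $x_0$, of cost at most $CN\sqrt\nu$.

Let $\xi_i$ be a minimal $(q_i,p_i)$-loop. By Lemma~\ref{lem:top}, after renumbering, $\xi$
meets a translate of $\xi_1$. At the meeting point insert one period of this translate into
$\xi$, and shift the remainder of $\xi$ by $(q_1,p_1)$. This adds $a_\alpha(q_1,p_1)$ to the
cost. The two loops have different slopes, so the inserted period meets a translate of
$\xi_2$. There we may insert one period of $\xi_2$ as well. We obtain three curves from $y_0$,
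of cost at most $a+CN\sqrt\nu$. They end at the points $(n,x_0+j)$ with
\[
 (n,j)\in\bigl\{(N,0),\ (N+q_1,p_1),\ (2N,p_1+p_2)\bigr\}.
\]
Their costs are bounded, hence so are their mean velocities. By Lemma~\ref{lem:K}, for these
$(n,j)$ and $x\in[x_0,x_0+\nu]$,
\[
 \tilde P^n(y_0,x+j)\ge\eta_0:=\exp\Bigl(-\frac{a+CN^2\sqrt\nu}{2\nu}\Bigr).
\]

\emph{Step 2: the phases are incompatible.} Add the three inequalities \eqref{eq:phase}. We
find one $x\in[x_0,x_0+\nu]$ such that, for all three pairs $(n,j)$,
\[
 1-\RE\bigl((-1)^jw^{-n}g(x)\bigr)\le\theta:=\frac{6N\varepsilon}{\nu\eta_0}.
\]
Suppose that $\theta\le1/8$. The three numbers $(-1)^jw^{-n}g(x)$ then lie within
$\sqrt{2\theta}\le1/2$ of $1$. Hence $\mu_i=(-1)^{p_i}w^{-q_i}$ satisfies
$|\mu_i-1|\le4\sqrt{2\theta}$ for $i=1,2$. But $\mu_1^{q_2}\mu_2^{-q_1}=-1$, so
$2\le4N\sqrt{2\theta}$. In all cases $\theta\ge1/(8N^2)$, that is
$\varepsilon\ge\nu\eta_0/(48N^3)$. After increasing $C$ this is \eqref{eq:res}.

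\emph{Step 3: conclusion.} By \eqref{eq:res} and the Fredholm alternative, $w-Q$ is invertible
for $|w|\ge1-\eta/2$. On the circle $|w|=1-\eta/2$ its inverse has norm at most $2/\eta$.
Cauchy's formula gives $\|Q^n\|\le2\eta^{-1}e^{-\eta n/2}$.

Put $Q_n(y,x)=\sum_j(-1)^j\tilde P^n(y,x+j)$. Then $Q_{n+1}(\cdot,x)=Q^nQ_1(\cdot,x)$ and
$|Q_1|\le P$, while $P^{n+1}\ge\min P$. At the time $n+1$ the number $R$ from
Theorem~\ref{thm:anti} therefore satisfies
\[
 R=\sup\frac{|Q_{n+1}|}{P^{n+1}}\le\|Q^n\|\,\frac{\max P}{\min P}\le e^{C/\nu}e^{-\eta n/2}.
\]
It remains to apply Theorem~\ref{thm:anti}, Lemma~\ref{lem:D} and the monotonicity of
$\Theta$.
\end{proof}

\subsection{Barriers at a locked mean}

Let $\alpha$ be locked at $\rho=p/q$, and write $I_{p/q}=[\alpha_-,\alpha_+]$. Let
$\mathcal M$ be the set of the values $\xi(0)$ of all minimal $(q,p)$-loops. Then
$\Z\times\mathcal M$ is the set of all points of such loops at integer times.

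Fix calibrating functions $S$, $S_\pm$ for $\alpha$, $\alpha_\pm$, with costs $\tilde c$,
$\tilde c_\pm$. Put
\[
 \Psi_\pm(n,x)=(\alpha_\pm-\alpha)(x-\rho n)+S_\pm(x)-S(x).
\]
Since $H(\alpha_\pm)=H(\alpha)+\rho(\alpha_\pm-\alpha)$, we have
\begin{equation}\label{eq:Psi}
 \Psi_\pm(n+1,x)-\Psi_\pm(n,y)=\tilde c(y,x)-\tilde c_\pm(y,x)\le\tilde c(y,x).
\end{equation}

\begin{lemma}\label{lem:gap}
Each of the sets $E_\pm=\Psi_\pm(\Z\times\mathcal M)$ misses an open interval of length
$b=\max\{\kappa d(\alpha)^2,\Delta(\alpha)/m(p/q)\}$, where $\kappa>0$ depends only on $f$.
\end{lemma}
\begin{proof}
Fix a sign and let $d_\pm=|\alpha_\pm-\alpha|\ge d(\alpha)$. Note that $d_\pm\le C$, because
$H(\alpha)-\alpha^2/2$ is bounded. All three costs vanish along minimal $(q,p)$-loops. By
\eqref{eq:Psi}, $\Psi_\pm$ is constant along each such loop, so
$E_\pm=\Psi_\pm(0,\mathcal M)$. A translation by $(i,j)$ changes $\Psi_\pm$ by
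$(\alpha_\pm-\alpha)(j-\rho i)$. Hence $E_\pm$ is a union of at most $m(p/q)$ cosets of
$(d_\pm/q)\Z$. This gives a gap of length $\Delta(\alpha)/m(p/q)$.

Let $x_0\in\mathcal M$ and let $x_{-1}$ be the preceding point of its loop. By \eqref{eq:Psi}
and Lemma~\ref{lem:tent},
\[
 |\Psi_\pm(0,x)-\Psi_\pm(0,x_0)|=|\tilde c(x_{-1},x)-\tilde c_\pm(x_{-1},x)|\le C(x-x_0)^2 .
\]
Divide $[0,1]$ into $k=\lceil4C/d_\pm\rceil$ equal intervals. We see that, modulo $d_\pm$, the
set $E_\pm$ is covered by at most $k$ intervals of total length at most $2C/k\le d_\pm/2$. It
therefore has a gap of length $d_\pm/(2k)\ge\kappa d(\alpha)^2$.
\end{proof}

\begin{lemma}\label{lem:visit}
For any $\delta,B>0$ there is $L$ such that every chain $x_0,\dots,x_L$ of cost at most $B$
has a point at distance less than $\delta$ from $\mathcal M$.
\end{lemma}
\begin{proof}
Otherwise there are arbitrarily long chains of arbitrarily small cost which stay at distance
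at least $\delta$ from $\mathcal M$. By compactness there is such a chain $(x_n)_{n\ge0}$ of
zero cost. By \eqref{eq:Psi}, used with both signs, $x_n-\rho n$ is bounded. Let $\xi$ be a
curve of zero cost through these points.

Suppose that $\xi(t_*+q)=\xi(t_*)+p$ for some $t_*\ge0$. Cut the piece over $[t_*,t_*+q]$ out
of $\xi$. The shortened curve has nonnegative cost by \eqref{eq:c}. So the action of the piece
is at most $\alpha p-qH(\alpha)=q\beta(p/q)$, and the piece is a period of a minimal loop. It
contains some point $(n,x_n)$, which is a contradiction.

Hence $\xi(t+q)-\xi(t)-p$ has a constant sign. The sequence $x_{nq}-np$ is then monotone and
bounded, so it has a limit $y$. A subsequence of the chains $(x_{nq+i}-np)_{i=0}^q$ converges
to a chain of zero cost from $y$ to $y+p$. Thus $y\in\mathcal M$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:trace}
Let $0<\delta<b/3$, and let $\nu\to0$ along a sequence for which $S_\nu\to S$. There is $L$
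such that, for small $\nu$ and all $n\ge L+2$ not divisible by $q$,
\[
 \int_\T P^n(x,x)\,dx\le n\,e^{-(b-3\delta)/2\nu}.
\]
\end{theorem}
\begin{proof}
The functions $\Psi_\pm$ are Lipschitz in $x$. By Lemma~\ref{lem:visit} there is $L$ such that
every chain of $L$ steps and cost at most $b$ has an index $i$ at which $\Psi_\pm(i,x_i)$ is
within $\delta$ of $E_\pm$ for both signs. Call such an index \emph{good}.

The integral in question is the integral of $\prod_{i<n}P(x_i,x_{i+1})$ over the closed chains
in $\T$. Take such a chain and extend it periodically. Lift it to $\R$ so that
$\tilde c(x_i,x_{i+1})=c(x_i,x_{i+1})$ and $x_{i+n}=x_i+j$ for some $j\in\Z$. As $q$ does not
divide $n$, we have $j\ne\rho n$. So for one of the signs $\Psi_\pm(i,x_i)$ tends to $-\infty$
as $i\to-\infty$, and to $+\infty$ as $i\to+\infty$.

We claim that some $L+1$ consecutive steps cost at least $b-2\delta$. If not, consecutive good
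indices are at most $L+1$ apart. At two of them the values of $\Psi_\pm$ lie on opposite sides
of the gap from Lemma~\ref{lem:gap} shortened by $\delta$ at each end, the later value being
the larger. By \eqref{eq:Psi} the cost between them is at least $b-2\delta$. This contradiction
proves the claim.

There are $n$ possible positions for these steps. By \eqref{eq:LD}, the corresponding $L+1$
factors contribute at most $\exp(-(b-2\delta-o(1))/2\nu)$. The remaining factors integrate to
a value of $P^{n-L-1}$, which is at most $\max P\le e^{o(1)/\nu}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}

\paragraph{Part (i).}
Let $k=\lceil\nu^{-1/14}\rceil$ and $\rho\in\partial H(\alpha)$. By Dirichlet's theorem there
are coprime $q,p$ with $1\le q\le k^2$ and $|q\rho-p|\le k^{-2}$. Since
$H(\alpha)=\alpha\rho-\beta(\rho)$ and $\beta$ is locally Lipschitz,
\[
 a_\alpha(q,p)=q\bigl(\beta(p/q)-\beta(\rho)-\alpha(p/q-\rho)\bigr)\le Ck^{-2}.
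\]
Write $I_{p/q}=[\alpha_-,\alpha_+]$. Reflecting $(x,u)\mapsto(-x,-u)$ if necessary, we may
assume that $\alpha\ge(\alpha_-+\alpha_+)/2$. Take $(q_2,p_2)$ from Lemma~\ref{lem:kink}. By
convexity, $H(\alpha)-H(\alpha_+)\le\rho(\alpha-\alpha_+)$. Hence
\[
 a_\alpha(q_2,p_2)\le\frac Ck+(\alpha-\alpha_+)(q_2\rho-p_2),\qquad
 q_2\rho-p_2=\frac{q_2}q(q\rho-p)-\frac1q .
\]
If $\alpha\ge\alpha_+$, the last term of the inequality is at most $C/k$, because
$q_2/q\le4k$. If $\alpha<\alpha_+$, then $\alpha$ is locked at $p/q$, so $\rho=p/q$ and this
term equals $(\alpha_+-\alpha)/q=\Delta(\alpha)$.

In both cases
\[
 a_\alpha(q,p)+a_\alpha(q_2,p_2)\le\Delta(\alpha)+C/k,\qquad
 (q+q_2)^2\sqrt\nu\le Ck^6\sqrt\nu\le C\nu^{1/14}.
\]
The assertion follows from Theorem~\ref{thm:loops}.

\paragraph{Part (ii).}
It suffices to prove both bounds along any sequence $\nu\to0$ for which $S_\nu$ converges,
since $b$ does not depend on the limit. Fix $0<a<b$ and $0<\delta<(b-a)/3$. As $q\ge2$, there
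is an integer $n\in[e^{a/2\nu},e^{a/2\nu}+2]$ not divisible by $q$. By Theorem~\ref{thm:trace},
for small $\nu$
\begin{equation}\label{eq:tr}
 \int_\T P^n(x,x)\,dx\le3e^{-(b-a-3\delta)/2\nu}\le\frac12 .
\end{equation}

The kernels $P^n$ and $G_{0,n}$ have the same cross ratios. Integrating the inequality
$P^n(y,x)P^n(y',x')\ge e^{-\Theta(n)}P^n(y,x')P^n(y',x)$ in $x'$ we get
\begin{equation}\label{eq:doeb}
 P^n(y,x)\ge e^{-\Theta(n)}P^n(y',x).
\end{equation}
We put $y=x$ and integrate again. This shows that the integral in \eqref{eq:tr} is at least
$e^{-\Theta(n)}$. By Lemma~\ref{lem:D} and the monotonicity of $\Theta$,
\[
 D_\nu(e^{a/2\nu},\alpha)\ge4\nu\Theta(n)\ge2(b-a-3\delta)-4\nu\log3 .
\]
This proves the second bound.

Let $w_1=1,w_2,w_3,\dots$ be the eigenvalues of $P$ in $L^2(\T)$, listed with multiplicities in
the order of decreasing modulus. The operator $P$ is Hilbert--Schmidt. By Lidskii's theorem the
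integral in \eqref{eq:tr} equals $\sum_jw_j^n$, and by Schur's inequality
$\sum_j|w_j|^2\le(\max P)^2\le e^{C/\nu}$. Therefore
\[
 \tfrac12\le\sum_{j\ge2}|w_j|^n\le|w_2|^{n-2}e^{C/\nu},\qquad
 -\log|w_2|\le C\nu^{-1}e^{-a/2\nu}.
\]
As $w_2\ne1$, an eigenfunction $g$ for $w_2$ is continuous and not constant. Inequality
\eqref{eq:doeb} holds for every exponent $i\ge1$ and gives
\[
 |w_2|^i\,|g(y)-g(y')|\le\bigl(e^{\Theta(i)}-1\bigr)\sup|g| .
\]
With Lemma~\ref{lem:D} this yields $\gamma_\nu(\alpha)\le-\log|w_2|$. We let $\nu\to0$ and then
$a\to b$.

\paragraph{Part (iii).}
Again let $S_\nu\to S$. Now $\mathcal M=x_*+\Z$ and $c(x_*,x_*)=0$. Fix $\delta>0$. By
\eqref{eq:c}, a chain of zero cost starts from every point $y$. By Lemma~\ref{lem:visit} it
comes within $\delta$ of $\mathcal M$ at some step between $1$ and $L+1$, where $L$ does not
depend on $y$. Project the chain to $\T$ and replace that point and all later ones by $x_*$. The
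new chain costs at most $C\delta$. By Lemma~\ref{lem:G},
\[
 P^{L+1}(y,x)\ge e^{-(C\delta+o(1))/2\nu}\qquad\text{for all $y$ and }|x-x_*|\le\nu .
\]
By Doeblin's theorem, $P^n(y,\cdot)$ converges to the invariant density in $L^1$, uniformly in
$y$, with an exponential rate at least $e^{-(C\delta+o(1))/2\nu}$. One more application of $P$
makes the convergence uniform in $x$. The invariant density is bounded below by $\min P>0$, so
$\Theta(n)$ decays at least at the same rate. By Lemma~\ref{lem:D},
$\limsup2\nu\log\tau_\nu\le C\delta$, and $\delta$ is arbitrary. \qed

\section{Proof of Theorem~\ref{thm:main1}}

Fix $p/q$. By (L1), $q\beta(p/q)$ is a minimum of affine functions of $f$. It is thus a
continuous concave function on the separable Banach space of $C^\ell$ forcings. By Mazur's
theorem it is G\^ateaux differentiable on a residual set.

At a point of differentiability, all minimal $(q,p)$-loops give the same value to
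$\int_0^q\tilde V(t,\xi(t))\,dt$, for the potential $\tilde V$ of any perturbation $\tilde f$.
They also give the same value when $\tilde V$ depends on $t$ only. So they define the same
measure on $\T^2$. Their graphs therefore meet after a translation, and by (L2) we get
$m(p/q)=1$.

We intersect these residual sets over all $p/q$. Let $f$ belong to the intersection. If $\alpha$
is locked with $q\ge2$, parts (i) and (ii) of Theorem~\ref{thm:main2} give the limit
$\Delta(\alpha)$. If $\alpha$ is locked with $q=1$, we use part (iii). If $\alpha$ is not locked,
we use part (i) and $\tau_\nu\ge1$. \qed

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:proof3}

Take $t=n$ in Section~\ref{sec:tp} and put
\[
 \Lambda_n(\alpha)=2\nu\log Z(0,0;e^{\alpha/2\nu})=2\nu\log G_{0,n}(0,0).
\]
Then $v(\alpha/2\nu)=2\nu\Lambda_n''(\alpha)$. By Lemma~\ref{lem:G},
\begin{equation}\label{eq:Lam}
 |\Lambda_n-nH_n|\le C(1+n\sqrt\nu).
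\end{equation}

Let $r,\delta>0$ be such that $H_n(\alpha+r)+H_n(\alpha-r)-2H_n(\alpha)\ge\delta$ for large $n$.
For small $\nu$ and large $n$, the same second difference of $\Lambda_n$ is at least $\delta n/2$
by \eqref{eq:Lam}. So there is $s_0$, depending on $n$, with
\[
 |s-s_0|\le r/2\nu,\qquad v(s_0)\ge\nu\delta n/r^2 .
\]
Theorem~\ref{thm:var} and Lemma~\ref{lem:D} give
\[
 \gamma_\nu(\alpha)\ge\kappa\,\nu\,\delta\,r^{-2}e^{-r/4\nu}.
\]
Since $r$ may be taken arbitrarily close to $d(\alpha)$, the first assertion follows. The factor
$\frac12$ is attained by the example with $q=2$ in Section~\ref{sec:ex}.

By \eqref{eq:Lam}, the convex function $\Lambda_n/n$ differs from $\alpha^2/2$ by at most $C$.
Hence $|\Lambda_n'(\alpha)/n-\alpha|\le C$, and
\[
 \int_Jv(\alpha/2\nu)\,d\alpha\ge2\nu n(|J|-C).
\]
By Theorem~\ref{thm:var} and Lemma~\ref{lem:D} we have
$\log D_\nu(n+1,\alpha)\le C-4v(\alpha/2\nu)$. We integrate this over $J$. \qed

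\section{An example with explicit constants}\label{sec:ex}

Let $q\ge2$ and $p$ be coprime, and let
\[
 f(t,x)=2\pi q\sin2\pi(qx-pt).
\]
Up to a function of time, $V=\cos2\pi(qx-pt)$. In the frame moving with the velocity $p/q$ this
is a pendulum. So $I_{p/q}$ is centred at $p/q$ and has the half-length
\[
 \int_0^1\sqrt{2(1-\cos2\pi qx)}\,dx=4/\pi .
\]
The minimal $(q,p)$-loops are the lines $qx-pt\in\Z$. They are translates of one another, so
$m(p/q)=1$. By Theorem~\ref{thm:main2},
\[
 \tau_\nu(\alpha)=\exp\frac{4/\pi-|\alpha-p/q|+o(1)}{2q\nu}
 \qquad\text{for }|\alpha-p/q|<4/\pi .
\]
At $\alpha=p/q$ the linear problem is self-adjoint in the moving frame. There the formula agrees
with the classical tunnelling exponent between two neighbouring wells.

\section{Conclusion}

For a generic periodic forcing, the exponential order of the relaxation time of \eqref{eq:B} can
be read off from the graph of the inviscid effective Hamiltonian.

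This has a consequence for computer assisted proofs such as those in \cite{CZ}, where an absorbing
set is integrated until it enters a small neighbourhood of the attracting solution. By
Theorem~\ref{thm:main2}(ii), at any mean locked with $q\ge2$ the time needed to bring all
solutions into such a neighbourhood is exponential in $1/\nu$, however accurate the integrator is.

Several questions remain open. We have not found the exact exponent when $m(p/q)>1$, nor the true
size of $\tau_\nu$ in the subexponential cases. We do not expect the power $1/14$ to be optimal.
Our proofs use the Cole--Hopf transformation and the order of the line, so other fluxes and higher
dimensions will need further ideas.

\end{document}
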